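\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb C}
\def\R{\mathbb R}

\begin{document}

\title[Division property and de Branges spaces]{Division property and de Branges spaces: a short proof of Romanov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. Romanov proved that the correlation kernels of a class of quasi-invariant determinantal processes are, up to a weight, reproducing kernels of de Branges spaces. We give a short proof of this theorem, in full generality, by diagonalizing one compact selfadjoint operator.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note goes back to a question of G. Olshanski \cite{Ol}, which may be put as follows.

\medskip

\textit{Can one tell from the correlation kernel of a determinantal process whether the process is quasi-invariant under a given group of transformations?}

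\medskip

For processes on the line governed by orthogonal projections, A.~Bufetov \cite{Bu} found a sufficient condition. Its main requirement is that functions in the range of the projection can be divided by their zeroes. R.~Romanov \cite{Ro} then described the kernels with this property in terms of de Branges spaces. Our purpose is to give a simpler proof of his results, which are theorems \ref{kernel} and \ref{main} below.

Throughout, $U\subset\R$ is a nonempty Borel set and $H$ is a complex Hilbert space of functions on $U$ with reproducing kernel $K$. We call $H$ \textit{non-degenerate} if its elements have no common zero, that is, $K(x,x)>0$ on $U$. We say that $H$ has the \textit{division property} if, whenever $f\in H$ vanishes at a point $p\in U$, exactly one $g\in H$ satisfies
\[ f(t)=(t-p)g(t),\quad t\in U. \]

\begin{theorem}[{\cite[Theorem 1.1]{Ro}}]\label{kernel}
Suppose that $H$ is non-degenerate, has the division property and a real kernel $K$, and is isometrically embedded in $L^2(U,d\mu)$ for a Borel measure $\mu$. Suppose also that either the support of $\mu$ is discrete in $\R$, or $\mu$ has no atoms and $K$ is locally trace class. Then
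\begin{equation}\label{K}
K(x,y)=\Phi(x)K_E(x,y)\Phi(y),\quad x,y\in U,
\end{equation}
where $\Phi$ vanishes nowhere on $U$, $E$ is an Hermite--Biehler function without real zeroes, and $K_E$ is the reproducing kernel of the de Branges space $\mathcal H(E)$. If $E_1$ and $E_2$ occur in two such representations of $K$, then there is a real entire zero-free function $W$ with
\[ K_{E_1}(x,y)=W(x)K_{E_2}(x,y)W(y),\quad x,y\in\R. \]
\end{theorem}

The link with Olshanski's question is provided by \cite[Theorems 1.4 and 1.6]{Bu}. Under some further assumptions, listed in \cite[Theorem 1.2]{Ro}, the process with such a kernel is quasi-invariant under finite permutations in the discrete case, and under compactly supported diffeomorphisms in the continuous case. We shall not use this.

Behind theorem \ref{kernel} stands a description of the space $H$ itself, in which the measure is arbitrary and the kernel need not be real.

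\begin{theorem}[{\cite[Theorem 1.3]{Ro}}]\label{main}
Suppose that $H$ is non-degenerate, has the division property, and is isometrically embedded in $L^2(U,d\mu)$ for a Borel measure $\mu$ such that
\begin{equation}\label{tra}
\int_{U\cap[-R,R]}K(t,t)\,d\mu(t)<\infty\quad\text{for all }R>0.
\end{equation}
Then there are a function $\Phi\colon U\to\C\setminus\{0\}$ and an Hermite--Biehler function $E$ without real zeroes with the following properties. For each $f\in H$ exactly one $X_f\in\mathcal H(E)$ agrees with $f/\Phi$ on $U$, and $f\mapsto X_f$ is a unitary map of $H$ onto $\mathcal H(E)$.
\end{theorem}

We compare our argument with earlier work.

(i) In \cite{Ro} multiplication by $t$ in $H$ is shown to be a regular symmetric operator, possibly not densely defined, with deficiency indices $(1,1)$. Its selfadjoint extensions are used to build M.~Krein's model in a space of meromorphic functions. The poles are then cleared, the integrability theorem of \cite{BR} is applied, and the resulting space is symmetrized. The abstract representation theorems for such operators, due to R.~Martin \cite{Ma} and to L.~Silva and J.~Toloza \cite{ST1,ST2}, rest on characteristic functions and on extension theory, respectively.

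(ii) The proof below uses no unbounded operators and no symmetrization. It needs neither the integrability theorem nor the axiomatic characterization of de Branges spaces. Its main tools are the spectral theorem for compact operators and a Weierstrass product, and it gives $\Phi$ and $E$ by explicit formulae.

(iii) Several ingredients are borrowed. The division operator, its boundedness and its selfadjoint compression appear in the proof of \cite[Theorem 3.5]{BR}, where they serve to continue ratios of elements of $H$ meromorphically. The use of \eqref{tra} through dominated convergence is taken from \cite[Lemma 2.2]{Ro}. The basis we obtain is, a posteriori, one of the orthogonal systems of de Branges \cite[Theorem 22]{dB}, completed by one vector if necessary. Clearing real poles by a real entire function is a device of \cite{ST1}, and spaces with a division property which are assumed to have a basis of reproducing kernels are studied in \cite{BMS}. What we add is the observation that the division operator is compact, and that the eigenvalue equations of its compression already give both theorems.

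\subsection{Notations and basics.}
The kernel is normalized by $f(y)=\langle f,K(\cdot,y)\rangle$. For every orthonormal basis $\{e_j\}$ one has $K(x,y)=\sum_j e_j(x)\overline{e_j(y)}$, and a reproducing kernel determines its Hilbert space \cite{Ar}. If $H\subset L^2(U,d\mu)$, the integral operator with kernel $K$ is the orthogonal projection $\Pi$ onto $H$. Let $\chi_R$ be the indicator of $[-R,R]$. The kernel is \textit{locally trace class} if $\chi_R\Pi\chi_R$ is of trace class for every $R$.

For an entire function $F$ put $F^*(z)=\overline{F(\bar z)}$, and call $F$ \textit{real} if $F^*=F$. An \textit{Hermite--Biehler function} is an entire function $E$ with $|E|>|E^*|$ in the upper half-plane. The \textit{de Branges space} $\mathcal H(E)$ consists of those entire $F$ for which $F/E$ and $F^*/E$ lie in the Hardy class $H^2$ of that half-plane, with the norm $\|F/E\|_{L^2(\R)}$. If $E=A-iB$ with $A,B$ real entire, its reproducing kernel is \cite[Theorem 19]{dB}
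\begin{equation}\label{KE}
K_E(z,w)=\frac{B(z)A(\bar w)-A(z)B(\bar w)}{\pi(z-\bar w)}.
\end{equation}
This is the only fact about de Branges spaces used in section 2.

In section 3 we also use two elementary remarks, valid when $E$ has no real zeroes. First, if $F\in\mathcal H(E)$ vanishes at $p\in\R$, then $F/(z-p)\in\mathcal H(E)$, directly from the definition. Second, $K_E(z,z)>0$ for all $z\in\C$. For nonreal $z$ this follows from \eqref{KE} and the inequality for $E$, and for real $z$ it follows from the first remark.

\subsection{Outline of the argument.}
We compress division by $t$ to the functions vanishing at $0$ and diagonalize it. The eigenvalue equations say that the values of the basis functions at a point $t\in U$ solve an explicit linear system depending on $t$. This system makes sense for all complex $t$, its solution is unique up to a factor, and it has an evident entire solution. The factor between the two solutions is $\Phi$. Summing over the basis produces a kernel of the form \eqref{KE}.

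\section{Proof of Theorem \ref{main}}

After a translation we may assume that $0\in U$. The uniqueness in the division property, applied to $f=0$, shows that
\begin{equation}\label{point}
\text{no nonzero element of $H$ is supported at a single point.}
\end{equation}
Put
\[ e_0=\frac{K(\cdot,0)}{\sqrt{K(0,0)}},\qquad H_0=e_0^\perp=\{f\in H\colon f(0)=0\}, \]
and define the linear operator $D\colon H_0\to H$ by $f(t)=t\,(Df)(t)$, $t\in U$.

\begin{lemma}\label{compact}
The operator $D$ is compact, and $\langle Df,g\rangle=\langle f,Dg\rangle$ for all $f,g\in H_0$.
\end{lemma}

\begin{proof}
Both scalar products equal $\int t\,(Df)\overline{(Dg)}\,d\mu$. Convergence in $H$ implies pointwise convergence, so $D$ has a closed graph and is bounded. Let $f_n\to0$ weakly in $H_0$, with $\|f_n\|\le1$. The functions $g_n=Df_n$ tend to $0$ weakly, hence pointwise, and $|g_n(t)|^2\le\|D\|^2K(t,t)$. By \eqref{tra} and dominated convergence, $\chi_Rg_n\to0$ in $L^2(U,d\mu)$ for every $R$. Since $|g_n|\le|f_n|/R$ outside $[-R,R]$, we get $\limsup\|g_n\|\le1/R$. Thus $\|Df_n\|\to0$.
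\end{proof}

Let $P$ be the orthogonal projection of $H$ onto $H_0$. By the lemma, $PD$ is a compact selfadjoint operator in $H_0$, so $H_0$ has an orthonormal basis of its eigenvectors $e_j$. This means that
\begin{equation}\label{eigen}
De_j=\tau_je_j+c_je_0,\qquad \tau_j\in\R,\quad c_j=\langle e_j,D^*e_0\rangle.
\end{equation}
Multiplying each $e_j$ by a unimodular constant we make $c_j$ real. By Bessel's inequality $\sum c_j^2<\infty$. Multiplication of \eqref{eigen} by $t$ gives
\begin{equation}\label{rel}
(1-\tau_jt)\,e_j(t)=c_j\,t\,e_0(t),\quad t\in U.
\end{equation}

The numbers $c_j$ are nonzero, since otherwise $e_j$ would violate \eqref{point}. The numbers $\tau_j$ are distinct, since if $\tau_i=\tau_j$ with $i\ne j$, then $c_je_i-c_ie_j$ would violate \eqref{point}. So the basis of $H_0$ is either finite (possibly empty), or countable with $\tau_j\to0$. We index it by $j\ge1$. Together with $e_0$ it forms an orthonormal basis of $H$.

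\begin{lemma}\label{line}
For each $z\in\C$, any two nonzero solutions $(u_j)_{j\ge0}$ of the linear system
\begin{equation}\label{system}
(1-\tau_jz)\,u_j=c_j\,z\,u_0,\quad j\ge1,
\end{equation}
are proportional.
\end{lemma}

\begin{proof}
If $\tau_jz\ne1$ for all $j$, a solution is determined by $u_0$. If $\tau_iz=1$, the $i$-th equation gives $u_0=0$ and the others give $u_j=0$ for $j\ne i$, so a solution is determined by $u_i$.
\end{proof}

The points $1/\tau_j$, $\tau_j\ne0$, are real and have no finite accumulation point. Let $F_0$ be a real entire function with simple zeroes at these points and no other zeroes, for instance a Weierstrass product. Define real entire functions
\[ F_j(z)=\frac{c_j\,z\,F_0(z)}{1-\tau_jz},\quad j\ge1. \]
For every $z\in\C$ the sequence $(F_j(z))_{j\ge0}$ solves \eqref{system}. It is nonzero, because at a zero $1/\tau_i$ of $F_0$ the function $F_i$ does not vanish. For $z=t\in U$ the sequence $(e_j(t))_{j\ge0}$ is a solution too, by \eqref{rel}, and it is nonzero by non-degeneracy. By lemma \ref{line} there is a number $\Phi(t)\ne0$ such that
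\begin{equation}\label{Phi}
e_j(t)=\Phi(t)F_j(t),\quad j\ge0,\ t\in U.
\end{equation}

We turn to $E$. Put
\begin{equation}\label{E}
\begin{gathered}
m(z)=-\frac1z+\sum_{j\ge1}\frac{c_j^2\,z}{1-\tau_jz},\\
A=\pi zF_0,\qquad B=zF_0\,m,\qquad E=A-iB=zF_0\,(\pi-im).
\end{gathered}
\end{equation}
On any bounded set $|1-\tau_jz|\ge1/2$ for all but finitely many $j$. Hence $\sum|F_j|^2$ converges locally uniformly, and $m$ is a meromorphic function whose poles are simple and are exactly the zeroes of $A$. These zeroes are simple as well. So $A$ and $B$ are real entire functions with no common zeroes, and $E$ has no real zeroes. For nonreal $z,w$ with $z\ne\bar w$, termwise subtraction gives
\begin{equation}\label{diff}
\frac{m(z)-m(\bar w)}{z-\bar w}=\frac1{z\bar w}+\sum_{j\ge1}\frac{c_j^2}{(1-\tau_jz)(1-\tau_j\bar w)}.
\end{equation}
Taking $w=z$ we see that $\operatorname{Im}m>0$ in the upper half-plane. Therefore $|\pi-im|>|\pi+im|$ there, and $E$ is an Hermite--Biehler function. Multiplying \eqref{diff} by $zF_0(z)\,\bar wF_0(\bar w)$ and comparing with \eqref{KE}, we obtain
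\begin{equation}\label{sum}
K_E(z,w)=\sum_{j\ge0}F_j(z)\overline{F_j(w)}.
\end{equation}
By continuity this holds for all $z,w\in\C$.

Finally, for $f\in H$ let $X_f=\sum_{j\ge0}\langle f,e_j\rangle F_j$. The series converges locally uniformly, and $f=\Phi X_f$ on $U$ by \eqref{Phi}. In particular $f\mapsto X_f$ is injective. Give its range the norm $\|X_f\|=\|f\|$. The range is then a reproducing kernel Hilbert space on $\C$ with orthonormal basis $\{F_j\}$. By \eqref{sum} its kernel is $K_E$, so it is $\mathcal H(E)$. If two of its elements $X_f$, $X_g$ agree on $U$, then $f=g$, which proves the uniqueness of the extension. \qed

\section{Proof of Theorem \ref{kernel}}

Condition \eqref{tra} was used only in lemma \ref{compact}, to show that $\chi_Rg_n\to0$ for a weakly null sequence $g_n\in H$. This remains true here, because $\chi_R\Pi$ is compact: in the discrete case it has finite rank, and in the continuous case $(\chi_R\Pi)(\chi_R\Pi)^*=\chi_R\Pi\chi_R$ is of trace class. So all of section 2 applies.

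Since $K$ is real, $e_0$ is real and $H$ is closed under complex conjugation. By \eqref{rel} we have $(1-\tau_jt)(e_j-\overline{e_j})=0$ on $U$, so each $e_j$ is real by \eqref{point}. Hence $\Phi$ is real, and \eqref{K} follows from \eqref{Phi} and \eqref{sum}.

For the uniqueness it is enough to compare the pair $(\Phi,E)$ just constructed with an arbitrary pair $(\Phi_1,E_1)$ as in \eqref{K}. Setting $x=y$ in \eqref{K} shows that $\Phi_1$ is real. The correspondence $K(\cdot,y)\mapsto\Phi_1(y)K_{E_1}(\cdot,y)$, $y\in U$, therefore preserves scalar products. It extends to an isometry $V\colon H\to\mathcal H(E_1)$, and
\[ (V^*G)(y)=\langle G,VK(\cdot,y)\rangle=\Phi_1(y)G(y),\quad y\in U. \]
Suppose that $V^*G=0$ for some $G\ne0$, and let $n$ be the order of the zero of $G$ at the origin. Then $V^*(G/z^n)$ is a nonzero function supported at $0$, contrary to \eqref{point}. Thus $V$ is unitary.

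The functions $G_j=Ve_j$, $j\ge0$, form an orthonormal basis of $\mathcal H(E_1)$, and $e_j=\Phi_1G_j$ on $U$. For $j\ge1$ it follows that $G_j(0)=0$ and $V^*(G_j/z)=De_j$. Applying $V$ to \eqref{eigen} we get the identity of entire functions
\[ G_j/z=\tau_jG_j+c_jG_0. \]
So $(G_j(z))_{j\ge0}$ solves \eqref{system} for every $z\in\C$, and it is nonzero because $K_{E_1}(z,z)>0$. By lemma \ref{line},
\[ G_j(z)=W(z)F_j(z),\quad j\ge0,\ z\in\C, \]
with $W(z)\ne0$. Near any point $W$ equals some $G_j/F_j$ with nonvanishing denominator, so $W$ is entire. It is real, because $F_0$ is real and $G_0$ is a real multiple of $K_{E_1}(\cdot,0)$. Summing over the two bases gives $K_{E_1}(x,y)=W(x)K_E(x,y)W(y)$ for $x,y\in\R$. \qed

\subsection{Extensions and modifications}

The measure entered section 2 only through lemma \ref{compact}. This leads to a criterion in which no measure appears. We keep the normalization $0\in U$.

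\begin{proposition}\label{criterion}
Suppose that $H$ is non-degenerate, has the division property, and satisfies $\langle tf,g\rangle=\langle f,tg\rangle$ whenever $f,g,tf,tg\in H$. Then the conclusion of theorem \ref{main} holds if and only if $D$ is compact.
\end{proposition}

\begin{proof}
For $f,g\in H_0$ we have
\[ \langle Df,g\rangle=\langle Df,tDg\rangle=\langle tDf,Dg\rangle=\langle f,Dg\rangle. \]
So if $D$ is compact, both assertions of lemma \ref{compact} hold and section 2 applies. Conversely, if the conclusion holds, then $X_{Df}=X_f/z$, so $D$ is unitarily equivalent to the division operator of $\mathcal H(E)$. The latter is compact by lemma \ref{compact} with $U=\R$ and $d\mu=|E|^{-2}dt$.
\end{proof}

The variant \cite[Theorem 3.1]{Ro} also follows. In it one adds to the hypotheses of proposition \ref{criterion} that $U$ is closed, and that $\|f\|\le\|g\|$ whenever $f,g\in H$ and $|f|\le|g|$ on $U$. Let us check that $D$ is then compact.

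The operator $PD$ is bounded and selfadjoint, and $D-PD$ has rank at most one. If $D$ were not compact, the essential spectrum of $PD$ would contain some $\tau\ne0$, and there would be an orthonormal sequence $f_n\in H_0$ with $Df_n-\tau f_n\to0$. The functions $g_n=Df_n$ would satisfy $\|g_n\|\to|\tau|$ and $(1-\tau t)g_n\to0$ in $H$. If $1/\tau\in U$, division at that point is bounded by the closed graph theorem, so $g_n\to0$. If $1/\tau\notin U$, then $|1-\tau t|$ is bounded away from zero on $U$, and the monotonicity of the norm again gives $g_n\to0$. Both cases contradict $\tau\ne0$.

\section{Examples}

$1^\circ$. (Sine and discrete sine processes.) Let
\[ K(x,y)=\frac{\sin b(x-y)}{\pi(x-y)}, \]
where either $U=\R$ with Lebesgue measure and $b>0$, or $U=\mathbb Z$ with counting measure and $0<b<\pi$. In both cases $H$ is the isometric restriction to $U$ of the Paley--Wiener space $PW_b$. The basis of section 2, now indexed by $n\in\mathbb Z$, is
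\[ e_n(t)=\sqrt{\frac b\pi}\,\frac{\sin bt}{bt-\pi n},\qquad \tau_n=-c_n=\frac b{\pi n}\quad(n\ne0). \]
Thus $m(z)=-b\cot bz$. The choice $F_0(z)=\sin(bz)/(z\sqrt{\pi b})$ gives $\Phi=1$, and \eqref{E} becomes
\[ E(z)=\frac{\pi\sin bz+ib\cos bz}{\sqrt{\pi b}}. \]
For the usual sine process, $b=\pi$, this is $ie^{-i\pi z}$. In the discrete case with $b/\pi$ irrational, none of the points $1/\tau_n$ lies in $U$.

$2^\circ$. Condition \eqref{tra} cannot be dropped from theorem \ref{main}. Let $U=\R\setminus\{0\}$ with Lebesgue measure, and let $H$ consist of the functions $h(t)=t^{-1}f(1/t)$, $f\in PW_\pi$. The map $f\mapsto h$ preserves the $L^2$ norm, and $H$ is non-degenerate. Division of $h$ by $t-p$ corresponds to replacing $f(s)$ by $sf(s)/(1-ps)$, so $H$ has the division property. But $H$ contains $\sin(\pi/t)$, whose zeroes accumulate at $0$. This function is not the product of a nonvanishing function and an entire one.

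\begin{thebibliography}{99}

\bibitem{Ar} N. Aronszajn, \textit{Theory of reproducing kernels}, Trans. Amer. Math. Soc. \textbf{68} (1950), 337--404.

\bibitem{BMS} Yu. Belov, T. Y. Mengestie and K. Seip, \textit{Unitary discrete Hilbert transforms}, arXiv:0911.0318.

\bibitem{dB} L. de Branges, \textit{Hilbert Spaces of Entire Functions}, Prentice-Hall, Englewood Cliffs, NJ, 1968.

\bibitem{Bu} A. I. Bufetov, \textit{Quasi-symmetries of determinantal point processes}, Ann. Probab. \textbf{46} (2018), 956--1003.

\bibitem{BR} A. I. Bufetov and R. V. Romanov, \textit{Division subspaces and integrable kernels}, Bull. London Math. Soc. \textbf{51} (2019), 267--277; arXiv:1707.03463.

\bibitem{Ma} R. T. W. Martin, \textit{Representation of simple symmetric operators with deficiency indices $(1,1)$ in de Branges space}, arXiv:0909.2220.

\bibitem{Ol} G. Olshanski, \textit{The quasi-invariance property for the Gamma kernel determinantal measure}, Adv. Math. \textbf{226} (2011), 2305--2350.

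\bibitem{Ro} R. Romanov, \textit{Functional description of a class of quasi-invariant determinantal processes}, arXiv:2212.13672.

\bibitem{ST1} L. O. Silva and J. H. Toloza, \textit{On the spectral characterization of entire operators with deficiency indices $(1,1)$}, arXiv:0909.0987.

\bibitem{ST2} L. O. Silva and J. H. Toloza, \textit{De Branges spaces and Krein's theory of entire operators}, arXiv:1309.1991.

\end{thebibliography}

\end{document}
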